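# Twisted Bernoulli shifts: a short proof that nonamenable groups have continuum many strongly outer actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Gardella–Lupini theorem on non-cocycle-conjugate actions on tracial $\mathcal Z$-stable C\*-algebras and other infinite tensor products. The actions come from one explicit formula. They are distinguished using Kesten's criterion and two convexity arguments. No subgroups of the acting group are used, so the proof covers every countable nonamenable group.

## 1. Introduction

An action $\alpha$ of a group $G$ is *strongly outer* if, for every $s\ne e$ and every $\alpha_s$-invariant tracial state, the extension of $\alpha_s$ to the GNS von Neumann algebra is outer. For von Neumann algebras we use normal traces. Two actions are *outer conjugate* if $\alpha_s=\operatorname{Ad}u_s\circ\psi\alpha'_s\psi^{-1}$ for an isomorphism $\psi$ and unitary multipliers $u_s$. Cocycle conjugacy implies outer conjugacy.

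**Known results.** Jones [Jo] showed that every nonamenable group has two outer actions on the hyperfinite II$_1$ factor $\mathcal R$ that are not outer conjugate. Brothier and Vaes [BV, Theorem B] obtained uncountably many. Gardella and Lupini treated UHF algebras under a relative property (T) assumption [GL1].

The main theorem of their next paper [GL2, Theorem 4.5] concerns a countable nonamenable group containing an "infinitely separated" subgroup, for example a group containing $\mathbb F_2$. It asserts that such a group has uncountably many non-cocycle-conjugate strongly outer actions on $A\otimes D^{\otimes\mathbb N}$, for tracial algebras $A$ and $D$. We prove the following.

**Theorem.** *Let $G$ be a countable nonamenable group. Assume one of the following.*

*(a) $A$ and $D$ are C\*-algebras admitting tracial states, and $D$ is unital and has no characters.*

*(b) $A$ and $D$ are von Neumann algebras with faithful normal tracial states, and $D\neq\mathbb C$.*

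*Then $G$ has continuum many strongly outer actions on $A\otimes D^{\otimes\mathbb N}$, no two of which are outer conjugate.*

Tensor products are minimal for C\*-algebras and tracial for von Neumann algebras. No separability is assumed.

The nondegeneracy condition on $D$ is left implicit in [GL2], but it cannot be omitted. For $A=\mathbb C$ the statement fails when $D=\mathbb C$. It also fails when $D=C[0,1]$, since every homeomorphism of the Hilbert cube has a fixed point. The C\*-actions of [GL2] are never strongly outer if $D$ has a character $\chi$, as the trace $\tau_A\otimes\chi^{\otimes\mathbb N}$ shows.

**Corollary.** *The same conclusion holds for every $\mathcal Z$-stable C\*-algebra with a tracial state and every tracial McDuff von Neumann algebra, with actions by asymptotically inner automorphisms.*

This extends Theorems C and D of [GL2] to all countable nonamenable groups. It proves part (2) of their Conjecture A for finite strongly self-absorbing algebras. For the amenable part of that conjecture, see [Ga, Corollary C]. To my knowledge, both this extension and the proof are new.

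**Comparison of proofs.** The argument of [GL2] uses separated families of subgroups, a Rokhlin-type property, Zimmer weak containment, ultrapowers of representations, and ideals of group C\*-algebras. That of [BV], for $\mathcal R$ alone, uses a malleable deformation, intertwining-by-bimodules and mixing. None of these is needed here. Beyond textbook operator algebra theory, part (a) uses only Kesten's theorem [Ke]: a nonamenable group has a finite subset whose average in the regular representation has norm less than $1$.

There is also a reason to change the actions themselves. Lemma 3.5 of the arXiv version of [GL2] identifies $G/H_p$, as an $F$-set, with a multiple of $F/H_p$, and this fails in general. The subgroups $H_p$ of their Lemma 3.2 are all isomorphic to $\mathbb F_\infty$, so they become conjugate in a suitable HNN extension $G$. For that $G$, their actions attached to nonempty sets of primes are all conjugate. This remark and all numbering refer to the arXiv version. Of the journal version I have seen only the abstract, which describes the same method and assumes $\mathbb F_2\le G$.

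**Idea and credits.** We twist the action (shift $\otimes$ identity) so that its Bernoulli part and its fixed part commute only up to an action of a chosen group $\Lambda\le\mathbb Q$. We then take an infinite tensor power. A perturbation by finitely many unitaries hardly affects a distant tensor factor, so spectral gap lets us detect $\Lambda$.

Attaching an auxiliary group to the fixed algebra is inspired by [BV]. The use of spectral gap and distant tensor factors is in the tradition of [Jo, Po]. The averaging in Lemma 2 is Christensen's technique [Ch]. Defining an action as a limit of conjugates goes back to Anosov and Katok.

## 2. Detecting a group of automorphisms of the fixed algebra

All factors below are finite, and $E_N$ denotes the trace-preserving expectation onto $N$.

Let $N\subset M$ be factors and $\theta\in\operatorname{Aut}N$. A *$\theta$-vector* is a $\xi\in L^2M$ with
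$$\xi x=\theta(x)\xi\qquad(x\in N).$$
A subgroup $\Gamma\le\operatorname{Out}N$ *spans* $M$ if the $\theta$-vectors with $[\theta]\in\Gamma$ span a dense subspace of $L^2M$.

**Lemma 1.** *Let $K,Q$ be factors, $\gamma\in\operatorname{Aut}Q$ and $a\in K\otimes Q$. If*
$$\sup_{x\in U(Q)}\|\gamma(x)ax^*-a\|_2<\|a\|_2,$$
*then $\gamma$ is inner.*

*Proof.* The element $c$ of least $2$-norm in the closed convex hull of the elements $\gamma(x)ax^*$ is nonzero and satisfies $cx=\gamma(x)c$. A nonzero slice $(\omega\otimes\mathrm{id})(c)\in Q$ satisfies the same relation. Since $Q$ is a factor, this slice is a multiple of a unitary. ∎

In particular, two automorphisms of a factor that differ by at most $1/2$ in $2$-norm on all unitaries have the same outer class. Also, if $\theta\otimes\gamma$ is inner, then so is $\gamma$.

**Lemma 2.** *Suppose that $\Gamma\le\operatorname{Out}N$ spans $M$. Let $0<\varepsilon<1/2$, and let $w\in U(M)$ satisfy $\operatorname{dist}_2(w^*xw,N)\le\varepsilon$ for all $x\in U(N)$. Then there is $\theta$ with $[\theta]\in\Gamma$ and*
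$$\|wxw^*-\theta(x)\|_2\le4\varepsilon\|x\|\qquad(x\in N).$$

*Proof.* Let $p$ be the projection of $L^2M$ onto $wL^2N$. It has trace $1$ in the basic construction $\langle M,e_N\rangle$, which is the commutant of the right action of $N$. Let $c$ be the element of least $\|\cdot\|_{2,\mathrm{Tr}}$ in the weakly closed convex hull of $\{xpx^*:x\in U(N)\}$. Then $0\le c\le1$, and $c$ commutes with both actions of $N$. We have $\|c\|\ge1-\varepsilon^2$, because
$$\langle xpx^*w,w\rangle=\|E_N(w^*x^*w)\|_2^2\ge1-\varepsilon^2 .$$

The spectral projection $1_{[1-2\varepsilon^2,1]}(c)$ is therefore nonzero, and it maps $\theta$-vectors to $\theta$-vectors. So its range contains a unit $\theta$-vector $\xi$ with $[\theta]\in\Gamma$. For $x\in U(N)$ we have $\|p(x^*\xi)\|=\|(p\xi)\theta^{-1}(x^*)\|=\|p\xi\|$. Hence
$$\|p\xi\|^2=\langle c\xi,\xi\rangle\ge1-2\varepsilon^2.$$

Write $p\xi=wa$ with $a\in L^2N$. The state $x\mapsto\langle\xi x,\xi\rangle$ on the factor $N$ is tracial, so $\|ax\|_2\le\|\xi x\|_2=\|x\|_2$ for $x\in N$. Thus $a$ is a contraction in $N$. Writing $a=v|a|$ with $v\in U(N)$, we get
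$$\|\xi-wv\|_2^2=(1-\|a\|_2^2)+\|1-|a|\|_2^2\le2(1-\|a\|_2^2)\le4\varepsilon^2.$$
So $w$ is within $2\varepsilon$ of the $(\theta\circ\operatorname{Ad}v^*)$-vector $\xi v^*$, and $\theta\circ\operatorname{Ad}v^*$ has the required property. ∎

Say that an action $\alpha$ of $G$ on a factor $M$ has *Bernoulli type* if $M^\alpha$ is a factor and $L^2M\ominus L^2M^\alpha$ is contained in a multiple of the regular representation.

**Proposition 3.** *Let $G$ be nonamenable. Let $\alpha$ on $M$ and $\sigma$ on $L$ be actions of Bernoulli type, with fixed factors $N$ and $Q$. Suppose that $\Gamma\le\operatorname{Out}N$ spans $M$. Let $\gamma$ be an action of an abelian group $\Lambda$ on $Q$ such that, for every $\lambda\ne0$:*

- *$\gamma_\lambda$ is outer;*
- *$L$ contains unitaries arbitrarily close in $2$-norm to $\gamma_\lambda$-vectors.*

*If $\alpha$ is outer conjugate to $\mathrm{id}_K\otimes\sigma^{\otimes\mathbb N}$ for a factor $K$, then $\Lambda$ embeds in $\Gamma$.*

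*Proof.* Choose a finite $S\subset G$ whose average in the regular representation has norm $r<1$. If $\pi$ is contained in a multiple of that representation and the $U_s$ are arbitrary unitaries, then
$$\Big\||S|^{-1}\sum_{s\in S}U_s\otimes\pi_s\Big\|\le r.\tag{1}$$
This follows by replacing a vector-valued $\ell^2$ function on $G$ with its pointwise norm.

Fix a small $\varepsilon>0$. Write $x\approx y$ when $\|x-y\|_2$ is at most $\varepsilon$ times a constant depending only on $r$.

Identify $M$ with $K\otimes L^{\otimes\mathbb N}$ so that $\alpha_s=\operatorname{Ad}u_s\circ(\mathrm{id}\otimes\sigma_s^{\otimes\mathbb N})$. The $u_s$ with $s\in S$ are within $\varepsilon$ of unitaries involving only finitely many copies of $L$. Split off one other copy. This gives $M=M_0\otimes L$ and $\kappa_s\in\operatorname{Aut}M_0$ such that $\alpha_s(x)\approx(\kappa_s\otimes\sigma_s)(x)$ for $s\in S$ and $\|x\|\le1$. Put
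$$T=|S|^{-1}\sum_{s\in S}\kappa_s\otimes\sigma_s,\qquad E=\mathrm{id}\otimes E_Q,\qquad\phi_\lambda=(\mathrm{id}\otimes\gamma_\lambda)\circ E.$$
Then $\phi_\lambda\phi_\mu=\phi_{\lambda+\mu}$, and $T$ commutes with $E$ and with every $\phi_\lambda$. By (1), $\|T(1-E)\|\le r$ on $L^2M$. Likewise, the average of the $\alpha_s$ is the identity on $L^2N$ and has norm at most $r$ on its complement. So for every contraction $x\in M$,
$$x\approx E_N(x)\iff x\approx Tx\implies x\approx E(x).\tag{2}$$

*Defining the embedding.* Given $\lambda$, choose $w\in U(L)$ within $\varepsilon$ of a $\gamma_\lambda$-vector. Then $wyw^*\approx\phi_\lambda(y)$ and $w^*yw\approx\phi_{-\lambda}(y)$ for contractions $y\in M_0\otimes Q$. By (2), the same holds for contractions $x\in N$. For such $x$ we also have
$$T\phi_{-\lambda}(x)=\phi_{-\lambda}(Tx)\approx\phi_{-\lambda}(x),$$
so (2) gives $w^*xw\approx E_N(w^*xw)$. Lemma 2 now provides $\theta_\lambda$ with $[\theta_\lambda]\in\Gamma$ and
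$$\theta_\lambda(x)\approx\phi_\lambda(x)\qquad(x\in N,\ \|x\|\le1).\tag{3}$$

*It is a homomorphism.* By (3), $\theta_\lambda\theta_\mu(x)\approx\phi_\lambda\phi_\mu(x)\approx\theta_{\lambda+\mu}(x)$ on $U(N)$. The constants do not depend on $\lambda,\mu$. So for small $\varepsilon$, Lemma 1 shows that $\lambda\mapsto[\theta_\lambda]$ is a homomorphism.

*It is injective.* Suppose $\theta_\lambda=\operatorname{Ad}v$ with $v\in U(N)$. Every $x\in U(Q)$ is fixed by $T$, so (2) and (3) give
$$\gamma_\lambda(x)=\phi_\lambda(x)\approx\theta_\lambda(E_N(x))\approx vxv^*.$$
Also $v\approx E(v)$ by (2). Lemma 1 with $a=E(v)$ shows that $\gamma_\lambda$ is inner. Hence $\lambda=0$. ∎

## 3. The twisted shift

Let $D$ be as in (a), and fix an extreme tracial state $\tau_0$ on it. Its GNS factor is not $\mathbb C$. Replacing $(D,\tau_0)$ by its infinite tensor power if necessary, we may assume that this factor is infinite dimensional. Choose $h=h^*\in D$ whose image in it has infinite spectrum.

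Let $\Lambda=\{\lambda_1,\lambda_2,\dots\}$ be a nonzero subgroup of $\mathbb Q$. Choose disjoint bounded open intervals $I_1,I_2,\dots$, each meeting that spectrum, and put
$$f=\sum_m\lambda_m1_{I_m},\qquad f_j(t)=\sum_{m\le j}\lambda_m\min\{1,\ j\operatorname{dist}(t,\mathbb R\setminus I_m)\}.$$
The $f_j$ are continuous, and for each $t$ we have $f_j(t)=f(t)$ for all large $j$. They are needed because $D$ may have no nontrivial projections.

Let $C=D^{\otimes G}\otimes D^{\otimes\mathbb N}$, with the action $\beta=\text{shift}\otimes\mathrm{id}$. Write $h_g$ and $k_j$ for the copies of $h$ at the sites $g\in G$ and $j\in\mathbb N$. Choose finite sets $F_1\subset F_2\subset\cdots$ with union $G$. Define
$$\boxed{\;W_n=\exp\Big(i\sum_{j\le n}\sum_{g\in F_j}f_j(h_g)\,k_j\Big),\qquad\sigma_s=\lim_n\operatorname{Ad}W_n\circ\beta_s\circ\operatorname{Ad}W_n^*.\;}$$

To see that the limit exists, write its $n$th term as $\operatorname{Ad}(c_1\cdots c_n)\circ\beta_s$, where
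$$c_j=\exp\Big(i\sum_g(1_{F_j}-1_{sF_j})(g)\,f_j(h_g)\,k_j\Big).$$
These unitaries commute, and $c_j$ is supported on $(F_j\triangle sF_j)\sqcup\{j\}$. Suppose $x$ is supported on $F\sqcup\{1,\dots,n\}$ and $F\cup sF\subset F_n$. Then $c_j$ commutes with $\beta_s(x)$ for all $j>n$, so
$$\sigma_s(x)=W_n\,\beta_s(W_n^*xW_n)\,W_n^*.\tag{4}$$
Thus $\sigma$ is a point-norm limit of actions, and hence an action. By (4), $\sigma$ and $\beta$ have the same invariant traces.

### The weak closure

Let $\tau$ be any extreme tracial state on $C$ that is $\sigma$-invariant, and let $L$ be its GNS factor. An extreme trace on a tensor product is a product of extreme traces. Hence $L=B\otimes Q_0$, where $B$ and $Q_0$ are the factors generated by $D^{\otimes G}$ and $D^{\otimes\mathbb N}$. Invariance makes $\beta|_B$ a Bernoulli shift. On $Q_0$ define
$$\gamma_\lambda=\bigotimes_j\operatorname{Ad}e^{i\lambda k_j}\qquad(\lambda\in\Lambda).$$

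For finite $F\subset G$, let $B_F\subset B$ be the factor supported on $F$. Put $\ell_F=\sum_{g\in F}f(h_g)$. This possibly unbounded operator has spectral projections $q_\mu\in B_F$, for $\mu\in\Lambda$, with sum $1$. Say that $b\in B_F$ has *degree* $\lambda$ if
$$e^{-it\ell_F}\,b\,e^{it\ell_F}=e^{it\lambda}b\qquad(t\in\mathbb R).$$
This condition is unchanged when $F$ is enlarged, and it forces $\tau(b)=0$ if $\lambda\ne0$. Elements of $q_\mu B_Fq_{\mu+\lambda}$ have degree $\lambda$. So the elements with a degree in $\Lambda$ span a weakly dense \*-subalgebra of $B$.

**Lemma 4.** *There are trace-preserving embeddings $\iota:Q_0\to L$ and $\rho:B\to L$ such that:*

*(i) $\sigma_s\iota=\iota$ and $\sigma_s\rho=\rho\beta_s$;*

*(ii) $\rho(b)\iota(x)=\iota(\gamma_\lambda(x))\rho(b)$ whenever $b$ has degree $\lambda$;*

*(iii) $x\otimes b\mapsto\iota(x)\rho(b)$ extends to a unitary $L^2Q_0\otimes L^2B\to L^2L$.*

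*Proof.* For $x$ supported on $\{1,\dots,n\}$, put $\iota(x)=W_nxW_n^*$. This does not depend on $n$, and it is $\sigma$-fixed by (4).

For finite $F\subset G$, put
$$V_{F,n}=\exp\Big(i\sum_{j\le n}\sum_{g\in F}\big(1_{F_j}(g)f_j(h_g)-f(h_g)\big)k_j\Big).$$
For each value of $(h_g)_{g\in F}$, the summands vanish for large $j$. By bounded convergence, $V_{F,n}$ converges in $2$-norm to a unitary $V_F$. For $b\in B_F$, put $\rho(b)=V_FbV_F^*$. This does not depend on $F$. Both $\iota$ and $\rho$ preserve the trace, so they extend normally.

Let $H_n=k_1+\dots+k_n$. If $b\in B_F$ has degree $\lambda$, then $e^{-i\ell_FH_n}be^{i\ell_FH_n}=be^{i\lambda H_n}$. The terms of $W_n$ with $g\notin F$ commute with this element. Therefore
$$\rho(b)=\lim_nW_n\,be^{i\lambda H_n}\,W_n^*.\tag{5}$$
Applying (4) to the terms of (5) gives $\sigma_s\rho(b)=\rho\beta_s(b)$. For finitely supported $x\in Q_0$ and large $n$, we have $e^{i\lambda H_n}x=\gamma_\lambda(x)e^{i\lambda H_n}$. So (5) gives (ii). It also gives
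$$\tau(\iota(x)\rho(b))=\lim_n\tau(b)\tau(xe^{i\lambda H_n})=\tau(x)\tau(b),$$
since either $\lambda=0$ or $\tau(b)=0$. Hence the map in (iii) is isometric.

The von Neumann algebra generated by the two ranges contains $k_j=\iota(k_j)$ and $h_g=\rho(h_g)$. It therefore contains all $W_n$ and $V_F$, and so equals $L$. By (ii), the products $\iota(x)\rho(b)$ span a dense subspace of it. ∎

The space $L^2B\ominus\mathbb C$ has an orthonormal basis of elementary tensors that $G$ permutes with finite stabilizers. So it is contained in a multiple of the regular representation. By Lemma 4, $\sigma$ has Bernoulli type, with fixed factor $Q=\iota(Q_0)$. We transport $\gamma$ to $Q$. Then $\rho$ sends elements of degree $\lambda$ to $\gamma_\lambda$-vectors.

**Lemma 5.** *If $\tau$ is the product of copies of $\tau_0$, then $\gamma$ satisfies both hypotheses of Proposition 3.*

*Proof.* Let $\lambda\neq0$. Since $h$ has bounded infinite spectrum in the GNS factor of $\tau_0$, the unitary $e^{i\lambda h}$ is not scalar there. So it fails to commute with some $x$. The copies of $x$ at the sites $j\in\mathbb N$ form a central sequence in $Q_0$, which $\gamma_\lambda$ moves by a fixed positive distance. Thus $\gamma_\lambda$ is outer.

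In the factor $B_F$, choose for each $\mu$ a partial isometry in $q_\mu B_Fq_{\mu+\lambda}$ with support of the largest possible trace. Their sum $b$ is a partial isometry of degree $\lambda$, and
$$1-\tau(b^*b)=1-\sum_\mu\min\{\tau(q_\mu),\tau(q_{\mu+\lambda})\}.$$
This is the total variation distance between the laws of $\ell_F$ and $\ell_F+\lambda$. We claim that it tends to $0$ as $|F|\to\infty$.

The $f(h_g)$ are independent and identically distributed, and take each of the values $0$ and $\lambda$ with positive probability. Condition on the set of sites where one of these two values occurs, and on the values elsewhere. Then $\ell_F$ is a constant plus $\lambda$ times a binomial variable. Its success probability is a fixed number in $(0,1)$, and its number of trials tends to infinity in probability. By unimodality, the distance between a binomial law and its unit translate is its largest atom, which tends to $0$. This proves the claim.

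Extending the partial isometry $\rho(b)$ to a unitary of $L$ finishes the proof. ∎

## 4. Proof of part (a)

For a set $P$ of primes, let $\sigma^P$ be the twisted shift for $\Lambda_P=\mathbb Z[1/p:p\in P]$. Put
$$\alpha^P=\mathrm{id}_A\otimes(\sigma^P)^{\otimes\mathbb N}\quad\text{on}\quad A\otimes C^{\otimes\mathbb N}\cong A\otimes D^{\otimes\mathbb N}.$$

**Strong outerness.** Suppose that $s\ne e$ and that $\alpha^P_s$ is inner in the GNS algebra of an invariant tracial state $\tau$. For $x\in D$, let $x^{(m)}$ be its copy at the site $e$ in the $m$th copy of $C$. This is a central sequence, so $\|\alpha^P_s(x^{(m)})-x^{(m)}\|_2\to0$.

By the formula for the $c_j$, the element $\alpha^P_s(x^{(m)})$ is supported on the sites $\{s\}\sqcup\mathbb N$ of that copy. So it commutes with $y^{(m)}$ for all $y\in D$, and hence $\|[x,y]^{(m)}\|_2\to0$. Any weak\* cluster point of the states $x\mapsto\tau(x^{(m)})$ is then a trace on $D$ with commutative GNS algebra. This gives a character of $D$, a contradiction.

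**Distinguishing the actions.** Suppose that $\alpha^P$ and $\alpha^{P'}$ are outer conjugate. By symmetry, it suffices to show that $P'\subset P$.

Choose an extreme tracial state $\tau_A$ on $A$. One exists by Krein–Milman, applied to the positive traces of norm at most $1$. Equip $\alpha^{P'}$ with the product of $\tau_A$ and copies of $\tau_0$. The outer conjugacy carries this trace to an extreme trace that is $\alpha^P$-invariant, and it extends to the GNS factors.

The latter trace is again a product. So its GNS factor has the form $M=K\otimes\bigotimes_mL_m$, where $K$ is a factor and each $L_m$ is as in Lemma 4, with associated factors $B_m$ and $Q_m$. Put $N=K\otimes\bigotimes_mQ_m$. By Lemma 4, we have equivariantly
$$L^2M\cong L^2N\otimes L^2\Big(\bigotimes_mB_m\Big).$$
Thus $\alpha^P$ has Bernoulli type on $M$, with fixed factor $N$.

Let $\Gamma\le\operatorname{Out}N$ be generated by the automorphisms $\gamma_\lambda$, $\lambda\in\Lambda_P$, acting on the individual $Q_m$. It spans $M$ by Lemma 4(ii) and (iii), since $N$ is spanned by its unitaries. By Lemma 1,
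$$\Gamma\cong\bigoplus_m\Lambda_P/J_m,\qquad J_m=\{\lambda\in\Lambda_P:\gamma_\lambda\text{ is inner on }Q_m\}.$$

By Proposition 3 and Lemma 5, $\Lambda_{P'}$ embeds in this direct sum. Some coordinate of the image of $1$ has infinite order. For that coordinate $J_m=0$, because the quotient of $\Lambda_P$ by any nonzero subgroup is torsion. So $\Lambda_P$ has a nonzero element that is divisible by all powers of every prime in $P'$. This forces $P'\subset P$. ∎

## 5. Part (b) and the corollary

**The case where $D$ is a factor.** Then $D$ has no characters. The actions $\alpha^P$ extend to strongly outer actions on the von Neumann tensor product. If $A$ is a factor, Section 4 distinguishes them, because it used only the outer conjugacy of the weak closures.

For general $A$, let $(\psi,u)$ be an outer conjugacy. We may assume that $A$ and $D$ have separable preduals. Indeed, every countable set lies in some $A_0\otimes D_0^{\otimes\mathbb N}$ with separable predual, where $D_0\ni h$ is a subfactor. Iterating gives such a subalgebra that contains the $u_s$ and is invariant under $\psi^{\pm1}$.

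Now disintegrate over the centre $Z(A)$, which both actions fix pointwise. An isomorphism of central decompositions consists of a nonsingular isomorphism of the bases and isomorphisms of almost all fibres [Ta, §IV.8]. One such fibre isomorphism is an outer conjugacy between $\mathrm{id}_K\otimes(\sigma^P)^{\otimes\mathbb N}$ and $\mathrm{id}_{K'}\otimes(\sigma^{P'})^{\otimes\mathbb N}$, for finite factors $K,K'$. Section 4 gives $P=P'$.

**The case where $D$ is not a factor.** Here the centre alone distinguishes actions. Let $z$ be a nontrivial central projection. The flip identifies $zD\otimes(1-z)D$ with $(1-z)D\otimes zD$. Hence $D\otimes D\cong D_1\oplus(D_2\otimes\mathbb C^2)$, with the uniform trace on $\mathbb C^2$. In the infinite tensor power, the second summand almost surely occurs infinitely often. Listing its copies of $\mathbb C^2$ in order, as in von Neumann's fair coin trick, gives
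$$A\otimes D^{\otimes\mathbb N}\cong A\otimes(D_1\oplus D_2)^{\otimes\mathbb N}\otimes L^\infty(X),\qquad X=\{0,1\}^{\mathbb N}.$$

Every free measure-preserving action on $X$ thus gives an action that is free on the centre, and hence strongly outer. An outer conjugacy restricts to a conjugacy on the centres. It therefore gives an equivalence between multiples of the Koopman representations on $L^2(X)$. So the countable set of classes of irreducible subrepresentations of $L^2(X)$ is an invariant.

Every irreducible representation occurs for some free action: take its Gaussian action times a Bernoulli shift. A nonamenable group is not of type I [Th], so it has continuum many inequivalent irreducible representations [Gl]. The invariant therefore takes continuum many values. ∎

**Proof of the corollary.** Apply (a) with $D=\mathcal Z$. We have $\mathcal Z^{\otimes\mathbb N}\cong\mathcal Z$, and every automorphism of $\mathcal Z$ is asymptotically inner [DW, Theorem 2.2]. Hence so is each $\alpha^P_s$.

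For a McDuff algebra, apply the factor case of (b) with $D=\mathcal R$, viewed as the weak closure of $\mathcal Z$, and choose $h\in\mathcal Z$. The same unitary paths give asymptotic innerness in $2$-norm. ∎
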